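\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\tp}{{\sf T}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\rr}{\hat{\bf r}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}
\title{Exact quantum Cram\'er-Rao bound for time-continuous measurements in noisy linear Gaussian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact method to calculate, at any finite time, the quantum Fisher
information of the accessible output of a linear Gaussian quantum system. It allows
for inefficient detection, unmonitored and thermal baths, and time-dependent or
unstable dynamics. The bound, optimized over all measurements of the field, follows
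from the Riccati equation of general-dyne monitoring: one replaces the covariance
matrix of the measurement by $iz\Omega$, with $\Omega$ the symplectic form, and
integrates over $z$ on the unit circle. The size of the equations does not depend on
the observation time or on the accuracy, whereas we show that the existing replica
series can need a number of copies of the system that is exponential in time. We also
prove the spectral formula for the long-time information rate of every stable system
in its steady state, and we apply the method to the estimation of a force and of a
diffusion rate.
\end{abstract}
\maketitle

\section{Introduction}
Many quantum sensors are read out by monitoring the light that they emit
\cite{WisemanMilburn}. For a given detector, the precision is limited by the classical
Fisher information (FI) of the measurement record \cite{GM13}. The best precision
allowed by any detector is set by the quantum Fisher information (QFI) of the field
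\cite{BC}. In an experiment part of the field is always lost, so the relevant quantity
is the QFI of a mixed state of infinitely many temporally correlated modes.

For linear Gaussian systems, Genoni \cite{Genoni} expressed the FI of a fixed
general-dyne measurement through first and second moments. Albarelli and Genoni
\cite{AG} have since given deterministic equations that remove the average over
trajectories. If all the emitted radiation is accessible, the QFI follows from a
two-sided master equation \cite{GM14,YHP}, whose Gaussian form is also known
\cite{AG,YCA}. That approach needs a pure global state. In the presence of unmonitored
noise, the finite-time QFI has been approached by tensor-network optimization
\cite{Khan} and by the replica series of Yang {\em et al.} \cite{Yang}, adapted to
Gaussian systems in Ref.~\cite{AG}. The series is exact only in the limit of infinitely
many copies of the sensor. For stationary outputs and long times, one can instead treat
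different frequencies as independent, as was done recently for the lossy parametric
oscillator \cite{BW}. Related asymptotic results exist for optomechanical noise
spectroscopy \cite{Ng}, for lossless linear systems \cite{Levitt}, and for
gauge-invariant time series \cite{NS}.

Here we give an exact finite-time expression for the QFI of the accessible field of a
noisy linear Gaussian system. It is a single integral over solutions of matrix
differential equations of size at most $4n\times4n$, where $n$ is the number of modes
of the sensor. To our knowledge, no exact method of fixed size was available for this
problem. The result extends the method of Ref.~\cite{Genoni} from one Gaussian
measurement to the optimum over all measurements of the field, and it reaches the limit
of the series of Refs.~\cite{Yang,AG} without introducing replicas.

Section~\ref{s:model} describes the system and its accessible output. In
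Sec.~\ref{s:qfi} we write the QFI of a Gaussian state as an integral over the unit
circle. Section~\ref{s:main} contains the main result, followed by bounds on its cost
and by its long-time limit. Two examples are worked out in Sec.~\ref{s:examples}, and
Sec.~\ref{s:end} discusses the scope of the method. The longer proofs are in the
appendices.

\section{Accessible output of linear Gaussian systems}\label{s:model}
The sensor has quadratures $\rr=(\hat x_1,\hat p_1,\dots,\hat x_n,\hat p_n)^\tp$, with
$[\rr,\rr^\tp]=i\Omega$. We write $W=i\Omega$ for any number of modes, and let $W$ act
pointwise on vector-valued functions of time. Covariance matrices are normalized to the
identity for the vacuum, so that physical states obey $\sig\pm W\ge0$.

As in Refs.~\cite{Genoni,GLS}, the Hamiltonian is
$\rr^\tp H_s\rr/2-\rr^\tp\Omega{\bf u}$. The sensor is coupled through
$\rr^\tp C\,\rr_b(t)$ to white-noise inputs of zero mean and covariance $\sig_b$. It
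starts in a Gaussian state with moments ${\bf R}_{\rm in}$ and $\sig_{\rm in}$,
uncorrelated with the inputs. The sensor and the accessible field $\hat{\bf y}$ obey
\begin{equation}
\frac{d\rr}{dt}=A\rr+{\bf u}+G\rr_b ,\qquad \hat{\bf y}=K\rr+E\rr_b ,
\label{eq:model}
\end{equation}
with $A=\Omega H_s+\Omega C\Omega C^\tp/2$, $G=\Omega C$ and $K=E\Omega C^\tp$. The real
matrix $E$ selects the channels that reach the observer, and $E\Omega E^\tp=\Omega$. For
example, a detection efficiency $\eta$ is described by adding an uncoupled input and
taking $E=(\sqrt\eta\,\openone,\sqrt{1-\eta}\,\openone)$. These definitions imply
\begin{equation}
AW+WA^\tp+GWG^\tp=0,\qquad WK^\tp+GWE^\tp=0,\qquad EWE^\tp=W .
\label{eq:ccr}
\end{equation}
We also set $D=G\sig_bG^\tp$, $N=G\sig_bE^\tp$ and $\Gamma=E\sig_bE^\tp$.

All coefficients may be bounded, piecewise continuous functions of $t\in[0,T]$. They
and the initial moments may depend on the parameter $\theta$. We take them to be
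continuously differentiable in $\theta$, uniformly in $t$, and a prime denotes
$\partial_\theta$. Our only further assumption is that the white-noise level $\Gamma$ at
the detector does not depend on $\theta$.

Let $M$ be the linear map that takes the initial condition and the input to the output
on $[0,T]$, according to Eq.~(\ref{eq:model}) with ${\bf u}=0$. The accessible field is
in a Gaussian state. Its mean is ${\bf m}(t)=K\langle\rr(t)\rangle$, and its covariance
is the bounded operator
\begin{equation}
S=MVM^\tp,\qquad V=\sig_{\rm in}\oplus\sig_b ,
\end{equation}
on square-integrable functions on $[0,T]$. Equation~(\ref{eq:ccr}) gives $MWM^\tp=W$
(Appendix~\ref{a:riccati}), and hence $S\pm W\ge0$. It follows that
$|\langle f,Wg\rangle|^2\le\langle f,Sf\rangle\langle g,Sg\rangle$. Choosing $g=Wf$ shows
that $S\ge1/\|S\|$, so $S$ is invertible. Since $\Gamma'=0$, the derivative $S'$ has a
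bounded kernel and is a Hilbert-Schmidt operator.

\section{Quantum Fisher information from a multimode Gaussian state}\label{s:qfi}
The QFI $Q$ is the supremum of the FI over all measurements, and the variance of an
unbiased estimator is at least $1/Q$ per run \cite{BC}. Equivalently, $Q$ is the
supremum over observables $\hat O$ of
$2\partial_\theta\langle\hat O\rangle-{\rm Var}\,\hat O$. For the field on $[0,T]$ we
define $Q$ as the supremum of the QFI over all finite sets of temporal modes. No
restriction is placed on the measurement of these modes, which may be adaptive,
collective and non-Gaussian.

For a Gaussian state of finitely many modes, the symmetric logarithmic derivative is at
most quadratic in the quadratures \cite{Monras,Jiang,Safranek}. It is therefore enough
to consider
$\hat O=\ell^\tp\Delta\hat{\bf y}+\Delta\hat{\bf y}^\tp L\,\Delta\hat{\bf y}$, where
$\Delta\hat{\bf y}$ is the fluctuation about the mean at the working point. Wick's
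theorem then gives $Q=Q_1+Q_2$, with
\begin{align}
Q_1&=\sup_\ell\Big[2\langle\ell,{\bf m}'\rangle-\tfrac12\langle\ell,S\ell\rangle\Big]
=2\langle{\bf m}',S^{-1}{\bf m}'\rangle ,\label{eq:Q1}\\
Q_2&=\sup_L\Big[\Tr LS'-\tfrac12\Tr(LSLS-LWLW)\Big].\label{eq:Q2}
\end{align}
For the field, $L$ ranges over real symmetric operators of finite rank. The functional
in Eq.~(\ref{eq:Q2}) is continuous, concave and invariant under complex conjugation of
$L$. We may thus let $L$ range over all Hermitian Hilbert-Schmidt operators.

Define $\Theta=S^{-1/2}WS^{-1/2}$ and $X=S^{-1/2}S'S^{-1/2}$. The operator $\Theta$ is
Hermitian and $\|\Theta\|\le1$. Its eigenvalues are $\pm1/\nu_j$, where $\nu_j$ are the
symplectic eigenvalues of $S$. Left and right multiplication by $\Theta$ are commuting
self-adjoint maps on Hilbert-Schmidt operators. Their joint spectral measure in the
vector $X$ is a finite positive measure $\mu$ on $[-1,1]^2$, such that
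$\Tr[Xf(\Theta)Xg(\Theta)]=\int f(a)g(b)\,d\mu(a,b)$. Changing variable to
$S^{1/2}LS^{1/2}$ in Eq.~(\ref{eq:Q2}) and completing the square, we find
\begin{equation}
Q_2=\frac12\int\frac{d\mu(a,b)}{1-ab}\in[0,\infty].\label{eq:spectral}
\end{equation}
This is the field version of the formula of Ref.~\cite{Monras}. It cannot be used as it
stands, because $\mu$ requires the diagonalization of an integral operator.

The variables $a$ and $b$ can be separated by the identity
\begin{equation}
\frac1{1-ab}=\frac2\pi\int_0^\pi f_\varphi(a)f_\varphi(b)\,d\varphi ,\qquad
f_\varphi(a)=\frac{\sin\varphi}{1+2a\cos\varphi+a^2}=\im\frac{z}{1+za},
\label{eq:circle}
\end{equation}
where $z=e^{i\varphi}$. For $|a|,|b|<1$ it follows from
$f_\varphi(a)=\sum_{k\ge0}(-a)^k\sin[(k+1)\varphi]$ and the orthogonality of the sines.
It also holds on the boundary of the square, which describes pure modes. Indeed,
$f_\varphi(a)\le2\tan(\varphi/2)$ for $a\ge0$,
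$f_\varphi(a)\le2\cot(\varphi/2)$ for $a\le0$, and
$f_\varphi(b)\le\sin\varphi/(1-|b|)^2$. Dominated convergence therefore covers every
boundary point except $a=b=\pm1$, where both sides are infinite.
Equation~(\ref{eq:circle}) is a variant of the classical contour-integral solution of
linear matrix equations \cite{Lancaster}. We need this variant because its integrand is
nonnegative and it stays valid for pure modes.

For $|\re z|<1$ the operator $S_z=S+zW=S^{1/2}(1+z\Theta)S^{1/2}$ is invertible, and we
can define
\begin{equation}
\Phi(z,w)=\frac12\Tr\big[S_z^{-1}S'S_w^{-1}S'\big]
=\frac12\int\frac{d\mu(a,b)}{(1+za)(1+wb)} .\label{eq:Phi}
\end{equation}
We insert Eq.~(\ref{eq:circle}) into Eq.~(\ref{eq:spectral}) and exchange the integrals,
which is allowed by positivity. Expanding the two imaginary parts and using
$\Phi(z,w)=\Phi(w,z)$ gives
\begin{equation}
Q_2=\frac1\pi\int_0^\pi J(\varphi)\,d\varphi,\qquad
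J(\varphi)=\int f_\varphi(a)f_\varphi(b)\,d\mu=\Phi(z,\bar z)-\re\big[z^2\Phi(z,z)\big].
\label{eq:J}
\end{equation}
A general-dyne measurement with covariance matrix $\sig_m$ contributes
$\frac12\Tr[(S+\sig_m)^{-1}S']^2$ to the FI through the covariance of its record. The
function $\Phi$ has the same form, with the unphysical choices $\sig_m=zW$ and
$\sig_m=wW$. This suggests that it can be evaluated by Kalman filtering.

\section{Quantum Fisher information for time-continuous measurements in linear Gaussian systems}
\label{s:main}
\subsection{Finite observation times}
For $|\re z|<1$ let $\Gamma_z=\Gamma+zW$, and consider the $2n\times2n$ Riccati equation
\begin{equation}
\frac{d\sig_z}{dt}=A\sig_z+\sig_zA^\tp+D-(\sig_zK^\tp+N)\,\Gamma_z^{-1}(K\sig_z+N^\tp),
\qquad\sig_z(0)=\sig_{\rm in}.\label{eq:riccati}
\end{equation}
This is the equation for the conditional covariance matrix under general-dyne
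monitoring \cite{Genoni,GLS}, with $\sig_m$ replaced by $iz\Omega$. Although its
coefficients are complex, its solution exists on all of $[0,T]$
(Appendix~\ref{a:riccati}). The associated gain is
$U_z=(\sig_zK^\tp+N)\Gamma_z^{-1}$.

The dependence on $\theta$ enters through the block matrices
\begin{gather}
\bK=\begin{pmatrix}K'&K\end{pmatrix},\qquad
\bE=\begin{pmatrix}E'&E\end{pmatrix},\qquad
\Sigma_j=\begin{pmatrix}0&\sig_j\\ \sig_j&\sig_j'\end{pmatrix}\quad(j={\rm in},b),\nonumber\\
\bA_z=\begin{pmatrix}A&0\\A'-U_zK'&A-U_zK\end{pmatrix},\qquad
\bG_z=\begin{pmatrix}G&0\\G'-U_zE'&G-U_zE\end{pmatrix}.
\end{gather}
They define one linear equation for a $4n$-vector ${\bf Y}$, and two for $4n\times4n$
matrices $\Pi_{zw}$ and $\Xi_{zw}$:
\begin{align}
\frac{d{\bf Y}}{dt}&=\bA_0{\bf Y}+\begin{pmatrix}{\bf u}\\{\bf u}'\end{pmatrix},
&{\bf Y}(0)&=\begin{pmatrix}{\bf R}_{\rm in}\\{\bf R}_{\rm in}'\end{pmatrix},\label{eq:Y}\\
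\frac{d\Pi_{zw}}{dt}&=\bA_z\Pi_{zw}+\Pi_{zw}\bA_{\bar w}^\dagger
+\bG_z\Sigma_b\bG_{\bar w}^\dagger,&\Pi_{zw}(0)&=\Sigma_{\rm in},\label{eq:Pi}\\
\frac{d\Xi_{zw}}{dt}&=\bA_z\Xi_{zw}+\Xi_{zw}\bA_{\bar z}^\dagger
+B_{zw}\Gamma_w^{-1}B_{\bar z\bar w}^\dagger,&\Xi_{zw}(0)&=0.\label{eq:Xi}
\end{align}
Here $B_{zw}=\Pi_{zw}\bK^\tp+\bG_z\Sigma_b\bE^\tp$. In Appendix~\ref{a:riccati} we prove
that
\begin{equation}
\Phi(z,w)=\frac12\int_0^T\tr\big[\Gamma_z^{-1}\bK\,\Xi_{zw}\bK^\tp
+\Gamma_w^{-1}\bK\,\Xi_{wz}\bK^\tp\big]dt ,\label{eq:PhiODE}
\end{equation}
and that $Q_1$ is given by the filter with $z=0$. Together with Eq.~(\ref{eq:J}), this
yields our main result. Under the assumptions of Sec.~\ref{s:model}, and for every $T$,
the QFI of the accessible field is
\begin{equation}
\boxed{\;Q=2\int_0^T{\bf Y}^\tp\bK^\tp\Gamma^{-1}\bK\,{\bf Y}\,dt
+\frac1\pi\int_0^\pi\Big\{\Phi(e^{i\varphi},e^{-i\varphi})
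-\re\big[e^{2i\varphi}\Phi(e^{i\varphi},e^{i\varphi})\big]\Big\}d\varphi\;}
\label{eq:main}
\end{equation}

The formula requires neither stability nor stationarity, and it holds whether or not
the field has pure modes. If $Q$ is infinite, the angular integral diverges. A single
forward integration for each $\varphi$ gives the integrand at all times up to $T$.
Since $Q$ is quadratic in the derivatives, the QFI matrix for several parameters follows
by polarization. If the sensor itself can also be measured at time $T$, one only has to
add the terminal terms in Eq.~(\ref{eq:terminal}).

\subsection{Accuracy and comparison with the replica series}\label{s:cost}
The angular integral can be discretized with an error that is independent of the
system. Put $\varphi=2\arctan e^\xi$ and $j(\xi)=J(\varphi)/(\pi\cosh\xi)$, so that
$Q_2=\int_{-\infty}^\infty j\,d\xi$. We show in Appendix~\ref{a:quad} that, whenever
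$Q_2$ is finite and for any step $h>0$,
\begin{equation}
\Big|\,h\sum_{k\in\mathbb Z}j(kh)-Q_2\Big|\le\frac{16\,Q_2}{e^{2\pi^2/3h}-1}.
\label{eq:trap}
\end{equation}
For $h=1/2$ the relative error is below $4\times10^{-5}$. All terms are nonnegative, so
the partial sums converge monotonically. If in addition $\|\Theta\|\le1-\epsilon$, then
\begin{equation}
h\sum_{|k|>k_0}j(kh)\le7\epsilon^{-4}e^{-3hk_0}\,Q_2 .\label{eq:tail}
\end{equation}
Any thermal noise in the detection losses provides such an $\epsilon$. Suppose that the
loss ports carry $\bar n$ thermal photons, and let $\tilde S$ be the covariance before
the losses. Then $S=\eta\tilde S+(1-\eta)(1+2\bar n)\ge\pm\nu_*W$ with
$\nu_*=1+2(1-\eta)\bar n$, so $\epsilon=1-1/\nu_*$. A relative accuracy $\delta$ is then
reached with $O[\ln(1/\delta)\ln(1/\epsilon\delta)]$ values of $\varphi$. This number
does not depend on $T$, on $n$, or on the energy of the state.

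The replica series behaves differently. Let $p_j$ be the eigenvalues of the density
operator $\varrho$ of the field. In its eigenbasis, the approximation of order $r$ in
Ref.~\cite{Yang}, which uses $r+2$ replicas, reads
\begin{equation}
I_r=2\sum_{p_j+p_k>0}\frac{|\varrho'_{jk}|^2}{p_j+p_k}
\Big[1-\Big(1-\frac{p_j+p_k}{2\sqrt{\Tr\varrho^2}}\Big)^{r+1}\Big].
\end{equation}
Without the square bracket the sum is $Q$. By Bernoulli's inequality, the bracket is at
most $(r+1)p_{\max}/\sqrt{\Tr\varrho^2}$. A Gaussian state has
$p_{\max}=\prod_j2/(1+\nu_j)$ and $\Tr\varrho^2=\prod_j1/\nu_j$, so
\begin{equation}
I_r\le(r+1)\,Q\prod_j\frac{2\sqrt{\nu_j}}{1+\nu_j}.\label{eq:replica}
\end{equation}
Suppose that the number of modes with $\nu_j$ above some constant larger than one grows
linearly in $T$. Then the series needs exponentially many replicas to recover any fixed
fraction of $Q$. Section~\ref{s:diffusion} gives an explicit instance.

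\subsection{Long observation times}
Assume now that the coefficients are constant, that all eigenvalues of $A$ have
negative real part, and that the sensor starts in its steady state. The output has
constant mean ${\bf m}$ and spectrum
\begin{equation}
\hat S(\omega)=\hat M(\omega)\sig_b\hat M(\omega)^\dagger,\qquad
\hat M(\omega)=K(-i\omega-A)^{-1}G+E .
\end{equation}
Let $Q_2(\omega)$ be the supremum in Eq.~(\ref{eq:Q2}) over Hermitian matrices $L$, with
$\hat S(\omega)$ and $\hat S'(\omega)$ in place of $S$ and $S'$. Let
$q_2=\int Q_2(\omega)\,d\omega/2\pi$. We prove in Appendix~\ref{a:rate} that
\begin{equation}
\lim_{T\to\infty}\frac QT=2\,{\bf m}'^\tp\hat S(0)^{-1}{\bf m}'+q_2,\qquad
Q_2\le q_2\,(T+\tau)\quad\text{for all }T,\label{eq:rate}
\end{equation}
where the time $\tau$ depends only on $A$, $G$ and $\sig_b$. The limit is the quantum
counterpart of Whittle's formula \cite{Whittle}, in the form used in Ref.~\cite{BW}. It
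does not follow from the usual approximation arguments, because $1/(1-ab)$ is unbounded
near pure modes and a finite time window mixes different frequencies. Our proof needs no
assumption on the purity of the spectrum.

\section{Examples}\label{s:examples}
\subsection{Estimation of a force}
If only ${\bf u}$ depends on $\theta$, then $S'=0$ and only the first term of
Eq.~(\ref{eq:main}) remains. As usual for a Gaussian shift, the optimal observable is
linear, namely $\int\ell^\tp\hat{\bf y}\,dt$ with $\ell=S^{-1}{\bf m}'$. The
factorization (\ref{eq:factor}) gives this function explicitly:
\begin{equation}
\ell={\bf g}-U_0^\tp{\bf v},\qquad{\bf g}=\Gamma^{-1}\bK{\bf Y},\qquad
-\frac{d{\bf v}}{dt}=(A-U_0K)^\tp{\bf v}+K^\tp{\bf g},\qquad{\bf v}(T)=0 .
\end{equation}
At each time the observable involves one quadrature of each channel. Homodyne detection
with phases programmed along $\ell(t)$ thus attains $Q$, for any efficiency and
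temperature. This covers the optomechanical force sensor of Ref.~\cite{Genoni}.

As a check, take the single-mode model of that reference,
$\dot\varrho=-i\theta[\hat p,\varrho]+\kappa\mathcal D[\hat x]\varrho$, where
$\mathcal D$ is the Lindblad dissipator. The mode starts in the vacuum and its output is
collected with efficiency $\eta$. At $z=0$, Eq.~(\ref{eq:riccati}) gives
$\sigma_{xx}=1/(1+2\eta\kappa t)$. The relevant component of ${\bf Y}$ is then
$t(1+\eta\kappa t)/(1+2\eta\kappa t)$, and
\begin{equation}
Q=\frac{2\eta\kappa T^3(2+\eta\kappa T)}{3(1+2\eta\kappa T)} .
\end{equation}
This equals the homodyne FI found in Ref.~\cite{Genoni}, which is therefore optimal.

\subsection{Estimation of a diffusion rate}\label{s:diffusion}
We now replace the force by an unmonitored noise,
$\dot\varrho=\kappa\mathcal D[\hat x]\varrho+\Lambda\mathcal D[\hat p]\varrho$, and
estimate $\Lambda>0$. The initial Gaussian state is arbitrary, with $\sigma_{xx}=s_0$.
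The system has no steady state, and the output is mixed even for $\eta=1$. For complex
$\lambda$ define
\begin{equation}
\zeta_\lambda=2T\sqrt{\eta\kappa\Lambda/\lambda},\qquad
\alpha=\frac{s_0}{2\Lambda T},\qquad
g_\lambda=\alpha\,\zeta_\lambda\tanh\zeta_\lambda .
\end{equation}
The choice of square root does not affect $g_\lambda$. In Appendix~\ref{a:diffusion} we
evaluate Eq.~(\ref{eq:J}) and obtain, with $z=e^{i\varphi}$,
\begin{equation}
Q=\frac{\zeta_2\tanh\zeta_2+\alpha\zeta_2^2-3g_2}{4\Lambda^2(1+g_2)}
+\frac1{\pi\Lambda^2}\int_0^\pi\Big(\im\frac{z\,g_{1-z^2}}{1+g_{1-z^2}}\Big)^2d\varphi .
\label{eq:diffusion}
\end{equation}
For a strongly squeezed initial state, $s_0\to0$, this becomes
$Q=\zeta_2\tanh\zeta_2/(4\Lambda^2)$, with $\zeta_2=T\sqrt{2\eta\kappa\Lambda}$.

Among nonadaptive Gaussian measurements, homodyne detection of the quadrature that
carries $\hat x$ is the best one. Calling its FI $F$, we find at long times
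\begin{equation}
Q=\frac{T\sqrt{2\eta\kappa\Lambda}}{4\Lambda^2}+O(1),\qquad
F=\frac{T\sqrt{\eta\kappa\Lambda}}{4\Lambda^2}+O(1).\label{eq:gap}
\end{equation}
These measurements thus miss the quantum limit by a factor $\sqrt2$ at every efficiency.
Long-time gaps of this kind were found for stationary noise in Ref.~\cite{Ng}.

In this model at least $n_T=\lfloor2T\sqrt{\eta\kappa\Lambda/3}/\pi\rfloor$ output modes
have $\nu_j\ge2$. Equation~(\ref{eq:replica}) then gives
$I_r\le(r+1)(2\sqrt2/3)^{n_T}Q$. The number of replicas needed to approximate
Eq.~(\ref{eq:diffusion}) therefore grows exponentially with $T$.

\section{Discussion and outlooks}\label{s:end}
The quantum Cram\'er-Rao bound of a noisy linear Gaussian sensor is determined by the
same Riccati equation as the FI of general-dyne monitoring, continued to imaginary
measurement covariances. This gives an exact benchmark for detection schemes in the
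transient, driven and unstable regimes, where spectral formulas do not apply.

The method has some limits. It relies on Gaussianity, while the methods of
Refs.~\cite{Yang,Khan} also cover nonlinear sensors. It bounds measurements of the field
emitted under a given dynamics, and does not optimize over feedback on the sensor.
Equations~(\ref{eq:main}) and (\ref{eq:trap}) hold at zero temperature, but there we have
no a priori cutoff like Eq.~(\ref{eq:tail}). A uniform one should not be expected, since
the QFI can jump where the rank of the state changes \cite{Disc}. Our error bounds
concern the angular integral only, and the differential equations may become stiff as
$z\to\pm1$. Finally, when $S'\neq0$ the optimal observable is quadratic and nonlocal in
time. It remains open whether the filters of Sec.~\ref{s:main} can be turned into a
physical receiver that measures it.

\appendix
\section{Kalman filter with an imaginary measurement covariance}\label{a:riccati}
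We adapt the innovations factorization of linear estimation theory \cite{KSH}, which is
also known for indefinite noise covariances \cite{Krein}. The points to establish are
that the filter exists for complex $z$, and that two different filters can be combined
to give $\Phi(z,w)$.

{\em Kernels.} Consider two linear systems $\dot\psi_i=A_i\psi_i+G_ib$, with
$\psi_i(0)=v$ and outputs $K_i\psi_i+E_ib$, for $i=1,2$. Let $\Psi_i(t,s)$ be their
propagators. Let $M_i$ and $\mathcal E_i(t)$ map $(v,b)$ to the output and to
$\psi_i(t)$, respectively. For any matrices $\Pi_0$ and $\Sigma(t)$, variation of
constants shows that $\Pi=\mathcal E_1(\Pi_0\oplus\Sigma)\mathcal E_2^\dagger$ solves
\begin{equation}
\dot\Pi=A_1\Pi+\Pi A_2^\dagger+G_1\Sigma G_2^\dagger,\qquad\Pi(0)=\Pi_0 .\label{eq:lyap}
\end{equation}
It also shows that $M_1(\Pi_0\oplus\Sigma)M_2^\dagger$ is multiplication by
$E_1\Sigma E_2^\dagger$ plus the integral operator with kernel
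\begin{equation}
\begin{cases}
K_1(t)\,\Psi_1(t,s)\,\big[\Pi K_2^\dagger+G_1\Sigma E_2^\dagger\big](s),&t>s,\\[2pt]
\big[K_1\Pi+E_1\Sigma G_2^\dagger\big](t)\,\Psi_2(s,t)^\dagger K_2(s)^\dagger,&t<s.
\end{cases}\label{eq:kernel}
\end{equation}
Take both systems to be Eq.~(\ref{eq:model}) and $\Pi_0=\Sigma=W$. Then
Eq.~(\ref{eq:ccr}) gives $\Pi=W$ and $MWM^\tp=W$. Hence $S_z=MV_zM^\tp$, with
$V_z=V+zW$.

{\em Existence of the filter.} Let $|\re z|<1$. The Hermitian part of $\Gamma_z$ is at
least $(1-|\re z|)\Gamma$, so $\Gamma_z^{-1}$ is bounded and Eq.~(\ref{eq:riccati}) has a
unique local solution. Taking adjoints gives $\sig_z^\dagger=\sig_{\bar z}$, and therefore
$\Gamma_zU_{\bar z}^\dagger=K\sig_z+N^\tp$. Set $P=\sig_z+zW$. By Eq.~(\ref{eq:ccr}),
\begin{equation}
PK^\tp+G(\sig_b+zW)E^\tp=U_z\Gamma_z,\qquad
KP+E(\sig_b+zW)G^\tp=\Gamma_zU_{\bar z}^\dagger .\label{eq:gains}
\end{equation}
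Using these relations and Eq.~(\ref{eq:ccr}) again, the Riccati equation can be written
as
\begin{equation}
\dot P=(A-UK)P+P(A-U_{\bar z}K)^\dagger+(G-UE)(\sig_b+zW)(G-U_{\bar z}E)^\dagger
\label{eq:anygain}
\end{equation}
for an arbitrary matrix $U(t)$, because the terms containing $U$ cancel.

Let $\mathcal E[U]$ be the state map of the system $(A-UK,G-UE)$. Comparison with
Eq.~(\ref{eq:lyap}) gives $P=\mathcal E[U]V_z\mathcal E[U_{\bar z}]^\dagger$ for every
$U$. For a vector $v$, put $f_v=\mathcal E[0]^\dagger v$ and
$g_v=\mathcal E[U_{\bar z}]^\dagger v$, and write $\|f\|_V^2=\langle f,Vf\rangle$. We use
$\pm W\le V$, with $U=U_{\bar z}$ on the left and $U=0$ on the right, to get
\begin{equation}
(1-|\re z|)\|g_v\|_V^2\le|v^\dagger Pv|\le(1+|z|)\|f_v\|_V\|g_v\|_V .
\end{equation}
This bounds $\|g_v\|_V$ in terms of $\|f_v\|_V$, as in C\'ea's lemma \cite{Cea}. Moreover,
$\|f_v\|_V^2=v^\dagger\sig_{\rm unc}v$, where $\sig_{\rm unc}(t)$ is the unconditional
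covariance matrix of the sensor. Applying the bound to
$\tilde v^\dagger Pv=\langle f_{\tilde v},V_zg_v\rangle$ yields
\begin{equation}
\|P(t)\|\le\frac{(1+|z|)^2}{1-|\re z|}\,\|\sig_{\rm unc}(t)\| .
\end{equation}
The solution cannot blow up, so it exists on $[0,T]$.

{\em Factorization.} Define $\mathcal N_z\,y=y-Kx$, where $\dot x=Ax+U_z(y-Kx)$ and
$x(0)=0$. This is the identity plus a Volterra operator, so it has a bounded inverse.
Subtracting $x$ from the state of Eq.~(\ref{eq:model}) shows that $\mathcal N_zM$ is the
input-output map of the system $(A-U_zK,\,G-U_zE,\,K,\,E)$.

We apply Eq.~(\ref{eq:kernel}) to $(\mathcal N_zM)V_z(\mathcal N_{\bar z}M)^\dagger$.
Equation~(\ref{eq:anygain}) with $U=U_z$ shows that $\Pi=P$, and both brackets vanish by
Eq.~(\ref{eq:gains}). Thus
\begin{equation}
\mathcal N_zS_z\mathcal N_{\bar z}^\dagger=\Gamma_z,\qquad
S_z^{-1}=\mathcal N_{\bar z}^\dagger\,\Gamma_z^{-1}\mathcal N_z .\label{eq:factor}
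\end{equation}
Let ${\bf R}=\langle\rr\rangle$, so that ${\bf m}'=K'{\bf R}+K{\bf R}'$. If $x$ is the
state of the filter $\mathcal N_0$ fed with ${\bf m}'$, then
${\bf Y}=({\bf R},{\bf R}'-x)$ solves Eq.~(\ref{eq:Y}) and
$\mathcal N_0{\bf m}'=\bK{\bf Y}$. Equations~(\ref{eq:Q1}) and (\ref{eq:factor}) now give
the first term of Eq.~(\ref{eq:main}).

{\em The function $\Phi$.} By Eq.~(\ref{eq:factor}) and the cyclicity of the trace,
\begin{equation}
\Phi(z,w)=\tfrac12\Tr\big[\Gamma_z^{-1}\mathcal Y_{zw}\Gamma_w^{-1}\mathcal Y_{wz}\big],
\qquad\mathcal Y_{zw}=\mathcal N_zS'\mathcal N_{\bar w}^\dagger ,\label{eq:PhiY}
\end{equation}
and $\mathcal Y_{wz}=\mathcal Y_{\bar z\bar w}^\dagger$. The product rule gives
\begin{equation}
S'=\mathbb M\begin{pmatrix}0&V\\V&V'\end{pmatrix}\mathbb M^\tp,\qquad
\mathbb M=\begin{pmatrix}M'&M\end{pmatrix}.
\end{equation}
The map $\mathbb M$ is realized by the system
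\begin{equation}
\dot r_1=Ar_1+Gb_1,\qquad\dot r_2=A'r_1+Ar_2+G'b_1+Gb_2 ,
\end{equation}
with output $K'r_1+Kr_2+E'b_1+Eb_2$. In the variables $(r_1,r_2-x)$, the composition
$\mathcal N_z\mathbb M$ is the system $(\bA_z,\bG_z,\bK,\bE)$. We can therefore apply
Eq.~(\ref{eq:kernel}) to $\mathcal Y_{zw}$, and Eq.~(\ref{eq:lyap}) becomes
Eq.~(\ref{eq:Pi}). The multiplication part is $\bE\Sigma_b\bE^\tp=\Gamma'=0$. If $\Psi_z$
is the propagator of $\bA_z$, then for $t>s$
\begin{equation}
\mathcal Y_{zw}(t,s)=\bK(t)\Psi_z(t,s)B_{zw}(s),\qquad
\mathcal Y_{wz}(s,t)=B_{\bar z\bar w}(s)^\dagger\Psi_{\bar z}(t,s)^\dagger\bK(t)^\tp .
\end{equation}
The region $t>s$ contributes
$\frac12\int_0^T\tr[\Gamma_z^{-1}\bK\,\Xi_{zw}\bK^\tp]\,dt$ to Eq.~(\ref{eq:PhiY}), where
\begin{equation}
\Xi_{zw}(t)=\int_0^t\Psi_z(t,s)\big[B_{zw}\Gamma_w^{-1}B_{\bar z\bar w}^\dagger\big](s)\,
\Psi_{\bar z}(t,s)^\dagger\,ds
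\end{equation}
is the solution of Eq.~(\ref{eq:Xi}). The region $t<s$ gives the same expression with $z$
and $w$ exchanged. This proves Eq.~(\ref{eq:PhiODE}).

{\em Final measurement on the sensor.} Append $\rr(T)$ to the output and
$r(T)-x(T)$ to the filtered output. The argument above then holds with $\Gamma_z$
replaced by $\Gamma_z\oplus P_z$, where $P_z=\sig_z(T)+zW$. This matrix is invertible
because the enlarged $S_z$ is. The new blocks of $\mathcal Y_{zw}$ are the lower half of
$\Psi_z(T,s)B_{zw}(s)$, its counterpart above the diagonal, and the lower right block
$\Pi_{zw}^{22}(T)$. Consequently $Q_1$ and $\Phi(z,w)$ acquire the terms
\begin{equation}
2\,{\bf Y}_2^\tp P_0^{-1}{\bf Y}_2\qquad\text{and}\qquad
\tfrac12\tr\big[P_z^{-1}\Xi_{zw}^{22}+P_w^{-1}\Xi_{wz}^{22}
+P_z^{-1}\Pi_{zw}^{22}P_w^{-1}\Pi_{wz}^{22}\big],\label{eq:terminal}
\end{equation}
evaluated at time $T$, where ${\bf Y}_2$ is the lower half of ${\bf Y}$.

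\section{Discretization of the angular integral}\label{a:quad}
In the variable $\xi$ we have $d\varphi=d\xi/\cosh\xi$ and
$f_\varphi(a)=2/[(1+a)^2e^{-\xi}+(1-a)^2e^{\xi}]$. Thus
\begin{equation}
j(\xi)=\frac12\int j_{ab}(\xi)\,d\mu,\qquad
j_{ab}=\frac{2f_\varphi(a)f_\varphi(b)}{\pi\cosh\xi},\qquad
\int j_{ab}\,d\xi=\frac1{1-ab}.
\end{equation}
If $Q_2$ is finite, $\mu$ has no mass at $a=b=\pm1$. For all other $(a,b)$, the function
$j_{ab}$ is analytic in the strip $|\im\xi|<\pi/2$ and decays at both ends. It is a
product of three factors of the form $1/(c_1e^{-\xi}+c_2e^\xi)$ with $c_1,c_2\ge0$.
Taking the real part of each denominator gives
$|j_{ab}(\xi+iy)|\le j_{ab}(\xi)/\cos^3y\le8j_{ab}(\xi)$ for $|y|\le\pi/3$.

We use Theorem 5.1 of Ref.~\cite{TW}. It states that if a function is analytic in
$|\im\xi|<d$, tends to zero uniformly there at infinity, and has $L^1$ norm at most $c$
on each horizontal line, then the trapezoidal rule has error at most
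$2c/(e^{2\pi d/h}-1)$. Setting $d=\pi/3$ and $c=8/(1-ab)$, and integrating over $\mu$,
proves Eq.~(\ref{eq:trap}).

If $|a|,|b|\le1-\epsilon$, then $f_\varphi\le2e^{-|\xi|}/\epsilon^2$ and
$j_{ab}\le16e^{-3|\xi|}/(\pi\epsilon^4)$. Equation~(\ref{eq:tail}) follows from
$h\sum_{|k|>k_0}e^{-3h|k|}\le\frac23e^{-3hk_0}$, $1/(1-ab)\ge1/2$ and $64/(3\pi)<7$.

\section{Long-time limit}\label{a:rate}
Let $\mathcal M$ and $\mathcal S$ be the convolution operators on the real line with
symbols $\hat M$ and $\hat S$, and let $\chi$ project onto $[0,T]$. Stationarity gives
$S=\chi\mathcal S\chi$. Put $\mathcal M_\pm=\mathcal M(\sig_b\pm W)^{1/2}$, so that
$\mathcal S\pm W=\mathcal M_\pm\mathcal M_\pm^\dagger$. For $L=\chi L\chi$, the functional
in Eq.~(\ref{eq:Q2}) equals
\begin{equation}
\Tr L\mathcal S'-\tfrac12\|\mathcal M_-^\dagger L\mathcal M_+\|_2^2 ,\label{eq:func}
\end{equation}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. The same identity holds at each
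frequency.

{\em Upper bound.} The argument is a Gaussian form of the purification bounds of
Ref.~\cite{Escher}. We may assume $q_2<\infty$. For almost every $\omega$, the maximizer
$\hat L(\omega)$ of least norm exists and satisfies
$\hat S\hat L\hat S-W\hat LW=\hat S'$. Setting
$\hat Z=\hat M_-^\dagger\hat L\hat M_+$, this equation gives
\begin{equation}
\hat S'=\tfrac12\big(\hat M_-\hat Z\hat M_+^\dagger+{\rm H.c.}\big),\qquad
\|\hat Z(\omega)\|_2^2=2Q_2(\omega).
\end{equation}
Hence $\hat Z$ is the symbol of a square-integrable convolution kernel $Z$. For $L$ of
finite rank, put $\mathcal L=\mathcal M_-^\dagger L\mathcal M_+$. Then
Eq.~(\ref{eq:func}) equals
$\re\Tr(\mathcal L^\dagger Z)-\frac12\|\mathcal L\|_2^2$.

If $f$ is supported in $[0,T]$, then $(\mathcal M_-^\dagger f)(s)$ vanishes for $s>T$.
For $s<0$ it has the form $(\sig_b-W)^{1/2}G^\tp e^{-A^\tp s}v$ for some vector $v$. These
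functions on $s<0$ span a space of dimension at most $2n$ that does not depend on $T$.
Let $\{e_k\}$ be an orthonormal basis of this space, and let
$\chi_+=\chi+\sum_k|e_k\rangle\langle e_k|$. Since $\mathcal L=\chi_+\mathcal L$,
completing the square gives
\begin{equation}
Q_2\le\tfrac12\|\chi_+Z\|_2^2
=\tfrac12\|\chi Z\|_2^2+\tfrac12\sum_k\|Z^\dagger e_k\|^2\le q_2T+q_2\tau .
\end{equation}
The last step uses Plancherel's theorem, with $\tau=\sum_k(\int|e_k(s)|\,ds)^2$. This is
finite because each $e_k$ decays exponentially.

{\em Lower bound.} For a convolution operator $\mathcal C$ with square-integrable kernel
$c$,
\begin{equation}
\|[\chi,\mathcal C]\|_2^2=2\int\min(|t|,T)\,\|c(t)\|_2^2\,dt=o(T).
\end{equation}
This applies to $\mathcal S'$, and to $\mathcal M_\pm$ after removing their constant
parts, which commute with $\chi$. Now let $\mathcal C$ have a bounded, compactly
supported Hermitian symbol $\hat L$, and insert $L=\chi\mathcal C\chi$ in
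Eq.~(\ref{eq:func}). Commuting the projections through the other factors gives
\begin{equation}
Q_2\ge T\int\frac{d\omega}{2\pi}\Big[\tr\hat L\hat S'
-\tfrac12\|\hat M_-^\dagger\hat L\hat M_+\|_2^2\Big]-o(T).
\end{equation}
Letting $\hat L$ approach the supremum at each frequency, we obtain
$\liminf Q_2/T\ge q_2$.

{\em Mean term.} The constant test function $\ell=2\hat S(0)^{-1}{\bf m}'$ in
Eq.~(\ref{eq:Q1}) gives $Q_1\ge2T{\bf m}'^\tp\hat S(0)^{-1}{\bf m}'-o(T)$. Allowing $\ell$
to extend over the whole line gives
$Q_1\le2\langle\chi{\bf m}',\mathcal S^{-1}\chi{\bf m}'\rangle$. The symbol
$\hat S^{-1}$ is bounded and continuous, so by Fej\'er's theorem the two bounds agree to
leading order. This completes the proof of Eq.~(\ref{eq:rate}).

\section{Estimation of a diffusion rate}\label{a:diffusion}
One output quadrature is $\sqrt{2\eta\kappa}\,\hat x$ plus vacuum noise. The other is
vacuum noise, uncorrelated with the first. Therefore $S=(1+\mathcal K)\oplus1$, where
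\begin{equation}
\mathcal K=\mathcal K_0+|v\rangle\langle v|,\qquad
\mathcal K_0(t,s)=4\eta\kappa\Lambda\min(t,s),\qquad v(t)=\sqrt{2\eta\kappa s_0},
\end{equation}
and $\Lambda S'=(\mathcal K-|v\rangle\langle v|)\oplus0$. Let $k_j>0$ be the eigenvalues
of $\mathcal K$, and let $v_j$ be the components of $v$ in its eigenbasis. The symplectic
eigenvalues are $\nu_j=\sqrt{1+k_j}$.

The first diagonal block of $S_z^{-1}$ is $(1-z^2+\mathcal K)^{-1}$. Expanding in powers
of $z=e^{i\varphi}$ gives
\begin{equation}
\frac2\pi\int_0^\pi\im\frac z{1-z^2+k_j}\,\im\frac z{1-z^2+k_l}\,d\varphi
=\frac1{k_j+k_l+k_jk_l}.
\end{equation}
Equation~(\ref{eq:J}) thus becomes
\begin{align}
2\Lambda^2Q&=\sum_{j,l}\frac{(k_j\delta_{jl}-v_jv_l)^2}{k_j+k_l+k_jk_l}\nonumber\\
&=\Tr\frac{\mathcal K}{2+\mathcal K}-2\langle v,(2+\mathcal K)^{-1}v\rangle
+\frac2\pi\int_0^\pi\Big(\im z\langle v,(1-z^2+\mathcal K)^{-1}v\rangle\Big)^2d\varphi .
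\label{eq:three}
\end{align}
The eigenvalues of $\mathcal K_0$ are $\zeta_1^2/[\pi(j-\frac12)]^2$ for $j\ge1$, so
$\det(1+\mathcal K_0/\lambda)=\cosh\zeta_\lambda$. By direct integration,
$\lambda+\mathcal K_0$ maps $\cosh[\zeta_\lambda(1-t/T)]$ to the constant
$\lambda\cosh\zeta_\lambda$. It follows that
$\langle v,(\lambda+\mathcal K_0)^{-1}v\rangle=g_\lambda$. The rank-one update formulas
then give
\begin{equation}
\langle v,(\lambda+\mathcal K)^{-1}v\rangle=\frac{g_\lambda}{1+g_\lambda},\qquad
\Tr\frac{\mathcal K}{\lambda+\mathcal K}
=-\lambda\partial_\lambda\ln[(1+g_\lambda)\cosh\zeta_\lambda]
=\frac{\zeta_\lambda\tanh\zeta_\lambda+g_\lambda+\alpha\zeta_\lambda^2}{2(1+g_\lambda)} .
\end{equation}
Substitution in Eq.~(\ref{eq:three}) proves Eq.~(\ref{eq:diffusion}).

For a nonadaptive Gaussian measurement with covariance $\sig_m\ge0$, the first diagonal
block of $(S+\sig_m)^{-1}$ is at most $(1+\mathcal K)^{-1}$. Its FI is therefore at most
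the homodyne value $F$, which satisfies
\begin{equation}
2\Lambda^2F=\sum_{j,l}\frac{(k_j\delta_{jl}-v_jv_l)^2}{(1+k_j)(1+k_l)} .
\end{equation}
Since $|v\rangle\langle v|\le\mathcal K$, we have $\sum_jv_j^2/k_j\le1$. The terms that
contain $v_j$ in $Q$ and in $F$ are thus bounded uniformly in $T$. The eigenvalues of
$\mathcal K$ and $\mathcal K_0$ interlace, and comparing sums with integrals gives
\begin{equation}
\sum_j\frac{k_j}{2+k_j}=\frac{\zeta_2}2+O(1),\qquad
\sum_j\frac{k_j^2}{(1+k_j)^2}=\frac{\zeta_1}4+O(1).
\end{equation}
This proves Eq.~(\ref{eq:gap}). Finally, $\mathcal K\ge\mathcal K_0$ implies $k_j\ge3$,
that is $\nu_j\ge2$, for all $j\le\zeta_1/(\pi\sqrt3)$. This is the count used in
Sec.~\ref{s:diffusion}.

\end{document}
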